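\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{clm*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\hF}{\widehat{F}}
\newcommand{\HEG}{\mathbb{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Non-commutatively slender groups have no Nunke classification}
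\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nunke's theorem describes the slender abelian groups by a countable list of forbidden subgroups. For groups of cardinality less than the continuum, S\k{a}siada's theorem shortens the list to torsion and $\QQ$. In the first part of this paper we prove an extension theorem for homomorphisms from locally free groups and a theorem on roots in free products. In the second part we show, in ZFC, that none of the classes of n-slender, cm-slender and inverse limit slender groups can be described by a list of at most $2^{\aleph_0}$ forbidden subgroups. We also construct a torsion-free simple group of cardinality $\aleph_1$ which does not contain $\QQ$ and belongs to none of these classes.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the known classification theorems for slender groups and then state our results. Throughout, $\cc=2^{\aleph_0}$.

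\subsection{Prior work}

Specker \cite{Specker} showed that a homomorphism $\ZZ^\NN\to\ZZ$ depends on only finitely many coordinates. A group $G$ is \emph{slender} if the same is true of all homomorphisms $\ZZ^\NN\to G$. Two theorems settle which abelian groups have this property. By S\k{a}siada's theorem (\cite{Sasiada}, \cite[Ch.~13]{Fuchs}), an abelian group of cardinality less than $\cc$ is slender precisely when it is torsion-free and does not contain $\QQ$. By Nunke's theorem \cite{Nunke}, an arbitrary abelian group is slender precisely when it contains none of
$$\ZZ/p,\qquad \QQ,\qquad \ZZ_p,\qquad \ZZ^\NN,$$
where $p$ is a prime and $\ZZ_p$ denotes the $p$-adic integers.

The non-commutative theory goes back to Higman \cite{Higman} and Dudley \cite{Dudley}. Let $\hF$ be the inverse limit of the free groups $F_n$, and let $\HEG\le\hF$ be the fundamental group of the Hawaiian earring. Eda \cite{Eda} calls $G$ \emph{n-slender} if each homomorphism $\HEG\to G$ factors through the projection to some $F_n$. Conner and Corson \cite{CC} call $G$ \emph{cm-slender} (resp.\ \emph{lch-slender}) if each homomorphism to $G$ from a completely metrizable (resp.\ locally compact Hausdorff) group has open kernel. Conner, Herfort, Kent and Pave\v{s}i\'c \cite{CHKP} introduced \emph{inverse limit slender} groups, for which the test group is $\hF$. They showed that this class contains all n-slender and all cm-slender groups.

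Nunke's theorem has been carried over to some of these settings. Corson and Varghese \cite{CV} proved that the forbidden subgroups for lch-slenderness are $\ZZ/p$, $\QQ$ and $\ZZ_p$. Corson \cite[Theorem C]{Corson2} proved that an abelian group is cm-slender if, and only if, it is torsion-free and contains neither $\QQ$ nor a group admitting a non-discrete Polish topology. The problem of finding such a description of the n-slender groups is discussed in \cite[Section 1]{Corson1}, where it is said to seem intractable.

As for S\k{a}siada's theorem, it is conjectured in \cite{CHKP} that all the above notions agree for countable groups. Under additional hypotheses the bound $\cc$ is known to persist: Conner, Corson and Kent \cite{CCK} recently proved that torsion-free residually finite groups of cardinality less than $\cc$ are n-slender and cm-slender.

\subsection{Our contribution}

Our main result is that no non-commutative Nunke theorem exists, even if the list is allowed to contain continuum many arbitrary groups. All results are proved in ZFC.

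\smallskip
\textbf{Theorem 1.} (Theorem \ref{thm:nunke}) \emph{Let $\cG$ be a family of at most $\cc$ groups, each of which fails to be n-slender or fails to be cm-slender. Then there is a group $K$ which contains no member of $\cG$ and is neither inverse limit slender, n-slender nor cm-slender. Moreover, every non-trivial element of $K$ has infinite cyclic centralizer.}
\smallskip

Each of the three classes can be described by $2^{\cc}$ forbidden subgroups, because a failure of slenderness is witnessed in a subgroup of cardinality at most $\cc$. Thus the bound is optimal whenever $2^\cc=\cc^+$. Since there are only $\cc$ Polish groups, we obtain in particular the following.

\smallskip
\textbf{Corollary 2.} (Corollary \ref{cor:polish}) \emph{There is a torsion-free group which is neither n-slender nor cm-slender, although it contains no copy of $\QQ$, of $\HEG$, or of any group admitting a non-discrete completely metrizable group topology.}
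\smallskip

Our second result concerns small groups.

\smallskip
\textbf{Theorem 3.} (Theorem \ref{thm:aleph1}) \emph{There is a slender simple group of cardinality $\aleph_1$ which is neither inverse limit slender, n-slender nor cm-slender. Each of its non-trivial elements is a $k$-th power for only finitely many $k$.}
\smallskip

So if the continuum hypothesis fails, the non-commutative form of S\k{a}siada's theorem is false, and residual finiteness cannot be replaced by the absence of $\QQ$ in the theorem of \cite{CCK}. We do not address the conjecture of \cite{CHKP} on countable groups, but Theorem 3 shows that it cannot be extended to the next cardinal.

The groups in Theorems 1 and 3 are quotients of $\hF$ by dense normal subgroups. We recognize them as such by a several-variable form of the Higman-completeness of Herfort and Hojka \cite{HH}, see Definition \ref{def:higman}.

\smallskip
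\textbf{Theorem 4.} (Corollary \ref{cor:quotient}) \emph{If $K$ is strongly Higman-complete and $|K|\le\cc$, then there is a homomorphism $\hF\to K$ which kills all the standard generators and maps $\HEG$ onto $K$.}
\smallskip

The remaining task is to adjoin solutions of all Higman systems without creating unwanted subgroups. The key to this is Theorem \ref{thm:roots}, which extends results of Baumslag and Steinberg \cite{BS} and Louder \cite{Louder} on roots in free groups to free products with an arbitrary torsion-free factor.

\subsection{Outline}
Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:extension} we prove the extension theorem and deduce Theorem 4. Section \ref{sec:roots} treats roots in free products and shows how to solve a single Higman system. Theorem 3 is proved in Section \ref{sec:aleph1} and Theorem 1 in Section \ref{sec:nunke}. The last two sections are independent of each other.

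\section{Preliminaries on systems of equations and trees}
\label{sec:prelim}

In this section we collect definitions and standard facts. We refer to \cite{LS} and \cite{Serre} for free products and Bass--Serre theory.

Let $F_n$ be the free group on $x_1,\dots,x_n$. The group $\hF$ is the inverse limit of the $F_n$ under the maps that delete the last generator, and $\pi_n\colon\hF\to F_n$ are the projections. The subgroup $\HEG$ consists of the elements given by linearly ordered, possibly infinite, words in which each letter occurs finitely often. The words avoiding $x_1,\dots,x_n$ form a subgroup $\HEG^n$. A group $G$ is n-slender if, and only if, every homomorphism $\HEG\to G$ kills some $\HEG^n$. It is inverse limit slender if, and only if, every homomorphism $\hF\to G$ factors through some $\pi_n$ \cite[Theorem 3.6]{CHKP}.

\begin{defn}\label{def:higman}
A \emph{Higman system} over a group $K$ is a sequence of equations
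$$\mathbf y_k=\mathbf w_k(\mathbf y_{k+1}),\qquad k=1,2,\dots,$$
where each $\mathbf y_k$ is a finite tuple of unknowns and $\mathbf w_k$ is a tuple of words with coefficients in $K$. The lengths of the tuples may vary. The group $K$ is \emph{strongly Higman-complete} if every such system has a solution in $K$.

A \emph{root chain} in a group is a sequence of elements $(y_k)$ satisfying equations
$$y_k=g_k\,y_{k+1}^{\,q_k},\qquad k=1,2,\dots,$$
with coefficients $g_k\ne1$ and prime exponents $q_1<q_2<\cdots$. It is a root chain \emph{over} a subgroup $A$ if all $g_k$ lie in $A$.
\end{defn}

We use Kurosh's theorem in the following form. A subgroup $H$ of a free product of groups $G_i$ is the free product of a free group and of subgroups $H\cap tG_it^{-1}$, one for each double coset $HtG_i$, where $t=1$ represents $HG_i$. In particular, the intersection of $H$ with a free factor is a free factor of $H$.

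A subgroup $A$ is \emph{malnormal} if $A\cap tAt^{-1}=1$ for all $t\notin A$. In a torsion-free group a malnormal subgroup contains all roots of its elements. Hence, if it contains the coefficients and one term of a root chain, then it contains the whole chain.

A group has \emph{cyclic centralizers} if every non-trivial element has infinite cyclic centralizer. Such a group is torsion-free and has unique roots. If $t$ normalizes one of these centralizers $C$, then $t^2\in C$ and so $t\in C$. Thus $C$ is malnormal, and no non-trivial element is conjugate to its inverse.

All actions on graphs are without inversions. For a group acting on a tree, $\Fix(y)$ denotes the fixed subtree of $y$, which is empty if $y$ is hyperbolic.

\begin{lem}\label{lem:chain}
Let $G$ act on a tree, and let $y_k=g_ky_{k+1}^{q_k}$ be a root chain in $G$ such that $\Fix(y^{q_k})=\Fix(y)$ for all $y\in G$ and all $k$. Assume one of the following.
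\begin{enumerate}
\item There is a vertex which is the only fixed vertex of each $g_k$.
\item $G$ has cyclic centralizers, no non-trivial element fixes a segment of length $3$, and there is $h\in G$ with $g_k\in\{h^8,h^{-8}\}$ for all $k$.
\end{enumerate}
Then all $g_k$ and $y_k$ fix a common vertex.
\end{lem}

\begin{proof}
Choose a vertex $v$ and put $\|y\|=d(v,yv)$. In both cases the numbers $\|g_k\|$ are bounded by a constant $C$. Since $\|y_{k+1}\|\le\|y_{k+1}^{q_k}\|\le\|y_k\|+C$, we have $\|y_{k+1}^{q_k}\|\le\|y_1\|+kC$. For large $k$ this is less than $q_k$, so $y_{k+1}$ is elliptic. Fix a large $k$. Then $g_k=ab$, where $a=y_k$ and $b=y_{k+1}^{-q_k}$ are elliptic.

If $a$ and $b$ fix a common vertex $w$, then so does $g_k$, and hence every $g_j$. Therefore $y_j$ fixes $w$ if, and only if, $y_{j+1}$ does, and we are done.

Otherwise $g_k$ is hyperbolic, so we are in case (2). Let $\ell$ be the translation length of $h$. The bridge $I$ between $\Fix(a)$ and $\Fix(b)$ has length $4\ell$. The axis of $h$ contains $I\cup aI$, and $a$ carries $I$ to $aI$ reversing the orientation of this axis. So $h$ and $aha^{-1}$ translate along $aI$ in opposite directions, and their product fixes a segment of length $3\ell$. Then $aha^{-1}=h^{-1}$, which is impossible.
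\end{proof}

Applied to the action of $\ZZ$ on a line, the lemma shows that an infinite cyclic group contains no root chain with coefficients $h^{\pm8}$.

\section{Homomorphisms from locally free groups}
\label{sec:extension}

The objective of this section is to prove that strongly Higman-complete groups are injective with respect to a natural class of inclusions of locally free groups. The plan is to break an inclusion into countable steps, as is done for flat modules in \cite{BEE}. Throughout, $L$ is a locally free group.

\begin{defn}
A subgroup $M\le L$ is a \emph{local factor} if $M\cap H$ is a free factor of $H$ for every finitely generated $H\le L$.
\end{defn}

\begin{lem}\label{lem:local}
\begin{enumerate}
\item $M$ is a local factor if, and only if, for all finite $X\subseteq M$ and $Y\subseteq L$ there are a finitely generated $H\supseteq X\cup Y$ and a free factor $P$ of $H$ with $X\subseteq P\le M$.
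\item Local factors are malnormal, and the union of a chain of local factors is a local factor.
\item If $M$ is a local factor and $M\le M'\le L$, then every finite subset of $M'$ lies in a subgroup $M*F(\mathbf y)$ of $M'$, where $F(\mathbf y)$ is free on a finite tuple $\mathbf y$.
\end{enumerate}
\end{lem}

\begin{proof}
The condition in (1) is clearly necessary. Assume it, and let $H_0$ be finitely generated. By Kurosh's theorem, every finite subset of $M\cap H_0$ lies in a free factor of $H_0$ contained in $M$. Such a factor of maximal rank must equal $M\cap H_0$. Part (2) follows from (1) and the malnormality of free factors.

For (3), take a tuple $\mathbf y$ in $M'$ of least length $k$ such that $\gen{M,\mathbf y}$ contains the given set. Let $X\subseteq M$ be finite and write $H=\gen{X,\mathbf y}=(M\cap H)*E$. Then $E\cong H/\ncl{M\cap H}$ has rank at most $k$. Since $\gen{M,E}=\gen{M,\mathbf y}$, the rank equals $k$. Finitely generated free groups are Hopfian, so $\mathbf y$ together with a basis of $M\cap H$ is a basis of $H$. As $X$ was arbitrary, $\gen{M,\mathbf y}=M*F(\mathbf y)$.
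\end{proof}

\begin{lem}\label{lem:countable}
Every countable subset of $L$ lies in a countable local factor.
\end{lem}

\begin{proof}
An inclusion $H\le H'$ of finitely generated subgroups is an \emph{algebraic extension} if $H$ lies in no proper free factor of $H'$. By Lemma \ref{lem:local}(1), a subgroup containing all algebraic extensions of its finitely generated subgroups is a local factor. So it suffices to show that a finitely generated $H$ has only countably many algebraic extensions.

Suppose not. Choose generating tuples of the same length for uncountably many of them, and let $Y$ be the set of these tuples. The group $L$ embeds in an ultraproduct of finitely generated free groups, and hence in $\mathrm{SL}_2(\Omega)$ for an algebraically closed field $\Omega$. Thus $Y$ is a subset of an affine space over $\Omega$.

Let $k\subseteq\Omega$ be a countable algebraically closed field containing the entries of $H$. A polynomial ring over $k$ in finitely many variables has countably many ideals, so some prime $\mathfrak p$ is the ideal over $k$ of uncountably many points of $Y$. Choose $k$ and $\mathfrak p$ so that the dimension $d$ of $\mathfrak p$ is minimal, and let $\mathbf y$ be one of these points. Uncountably many of them share an ideal over the algebraic closure of $k(\mathbf y)$, and by minimality it has dimension $d$ too. So there is $\mathbf y'\ne\mathbf y$ in $Y$ which has ideal $\mathfrak p$ and is algebraically independent from $\mathbf y$ over $k$.

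As $k$ is algebraically closed, $k[\mathbf y,\mathbf y']=k[\mathbf y]\otimes_kk[\mathbf y']$. Exchanging the factors gives an involution of the free group $\gen{\mathbf y,\mathbf y'}$ which fixes $H$ pointwise and sends $\mathbf y$ to $\mathbf y'$. By Dyer and Scott \cite{DS}, the fixed subgroup of a finite order automorphism of a free group is a free factor. Its intersection with $\gen{\mathbf y}$ is a free factor of $\gen{\mathbf y}$ containing $H$, hence is all of $\gen{\mathbf y}$. Therefore $\mathbf y'=\mathbf y$, a contradiction.
\end{proof}

For the relative version we need Umirbaev's theorem \cite{Umirbaev}: a tuple of elements of a finitely generated free group $H$ is part of a basis if, and only if, its matrix of Fox derivatives is right invertible over $\ZZ H$.

\begin{lem}\label{lem:step}
If $M$ is a local factor and $x\in L$, then there is a countable subgroup $R\ni x$ such that $\gen{M,R}$ is a local factor.
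\end{lem}

\begin{proof}
Call a tuple $\mathbf b$ \emph{free over} a subgroup $R_0$ if $\gen{R_0,\mathbf b}=R_0*F(\mathbf b)$. By Lemma \ref{lem:countable} and a closure process of length $\omega$, we find a countable local factor $R\ni x$ with the following property.
\begin{itemize}
\item[$(*)$] Let $R_0\le R$ be finitely generated and let $\mathbf c(\mathbf z)$ be a finite tuple of words with coefficients in $R_0$. If $\mathbf c(\mathbf b)\subseteq M$ for some $\mathbf b$ in $L$, then $\mathbf c(\mathbf b')\subseteq M$ for some $\mathbf b'$ in $R$. If $\mathbf b$ is free over $R_0$, then $\mathbf b'$ can be taken free over $R_0$.
\end{itemize}
We verify the condition of Lemma \ref{lem:local}(1). Let $X\subseteq\gen{M,R}$ and $Y\subseteq L$ be finite. By Lemma \ref{lem:local}(3) there is $\mathbf b$, free over $R$, such that $Y\subseteq R*F(\mathbf b)$ and $X\subseteq\gen{M_1,R}$, where $M_1=M\cap(R*F(\mathbf b))$.

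Suppose that $trt^{-1}\in M$ with $t\in R*F(\mathbf b)$ and $1\ne r\in R$. By $(*)$, some $t'\in R$ also conjugates $r$ into $M$. Since $M$ is malnormal, $tt'^{-1}\in M$, so $t\in M_1R$. Kurosh's theorem now gives $M_1=(M\cap R)*E$ with $E$ free. Choose a finite part $\mathbf c$ of a basis of $E$ and a finitely generated $R_0\le R$ so that
$$X\subseteq\gen{R_0,\mathbf c},\qquad Y\cup\mathbf c\subseteq H:=R_0*F(\mathbf b).$$
It remains to show that $\gen{R_0,\mathbf c}$ is a free factor of $H$.

Write $\mathbf c=\mathbf c(\mathbf b)$. By $(*)$ there is $\mathbf b'$ in $R$, free over $R_0$, with $\mathbf c'=\mathbf c(\mathbf b')\subseteq M\cap R$. Put
$$\Phi=\gen{R_0,\mathbf b',\mathbf b}=R_0*F(\mathbf b')*F(\mathbf b).$$
The group $M\cap\Phi$ is a free factor of $\Phi$ and a subgroup of $(M\cap R)*E$. By Kurosh's theorem it has $(M\cap R\cap\Phi)*F(\mathbf c)$ as a free factor. So $\Phi$ has a basis containing $\mathbf c$, whose other members generate a subgroup containing $\mathbf c'$. The corresponding Fox derivatives $\partial_j=\partial/\partial c_j$ satisfy $\partial_jc_i=\delta_{ij}$ and $\partial_jc'_i=0$.

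Let $\sigma\colon H\to\Phi$ fix $R_0$ and send $\mathbf b$ to $\mathbf b'$, and let $\rho\colon\Phi\to H$ be the retraction sending $\mathbf b'$ to $\mathbf b$. Since $\rho\sigma$ is the identity,
$$D_j(h)=\rho(\partial_jh)-\rho(\partial_j\sigma(h))$$
is a derivation $H\to\ZZ H$. It vanishes on $R_0$, and $D_j(c_i)=\delta_{ij}$. By the chain rule, $\sum_l(\partial c_i/\partial b_l)D_j(b_l)=\delta_{ij}$, so the matrix $(\partial c_i/\partial b_l)$ is right invertible. Hence so is the block triangular Fox matrix of the tuple formed by a basis of $R_0$ and $\mathbf c$. By Umirbaev's theorem this tuple is part of a basis of $H$.
\end{proof}

\begin{thm}\label{thm:extension}
Let $M$ be a local factor of a locally free group $L$, and let $K$ be strongly Higman-complete. Then every homomorphism $M\to K$ extends to $L$.
\end{thm}

\begin{proof}
By Zorn's lemma and Lemmas \ref{lem:local}(2) and \ref{lem:step}, it suffices to extend a homomorphism $\varphi\colon M\to K$ to $\gen{M,R}$ with $R$ countable. By Lemma \ref{lem:local}(3), this group is an increasing union of groups $M*F(\mathbf y_k)$. Write $\mathbf y_k=\mathbf w_k(\mathbf y_{k+1})$ and apply $\varphi$ to the coefficients. A solution of the resulting Higman system over $K$ defines the extension.
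\end{proof}

\begin{cor}\label{cor:quotient}
If $K$ is strongly Higman-complete and $|K|\le\cc$, then there is a homomorphism $\varphi\colon\hF\to K$ with $\varphi(x_i)=1$ for all $i$ and $\varphi(\HEG)=K$. If $K\ne1$, then $K$ is neither inverse limit slender, n-slender nor cm-slender.
\end{cor}

\begin{proof}
If $H\le\hF$ is finitely generated, then the ranks of the groups $\pi_n(H)$ are eventually constant. By the Hopf property $\pi_n$ is injective on $H$ for large $n$. In particular, $\hF$ is locally free.

As in \cite{Corson1}, we use a family of $\cc$ infinite subsets of $\NN$ with pairwise finite intersections. For $I$ in this family let $z_I\in\HEG$ be the product of the $x_i$, $i\in I$, in increasing order. Any finitely many of the elements $x_i$ and $z_I$ are sent by $\pi_n$ to part of a basis of $F_n$ when $n$ is large, since each $z_I$ then has a letter which occurs in none of the others. So they form part of a basis of every finitely generated subgroup of $\hF$ that contains them. Hence all the $x_i$ and $z_I$ freely generate a local factor.

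Send the $x_i$ to $1$ and the $z_I$ onto $K$, and apply Theorem \ref{thm:extension}. The kernel of $\varphi$ is dense in the Polish group $\hF$, and its intersection with $\HEG$ maps onto every $F_n$. This gives the last statement.
\end{proof}

\section{Roots in free products}
\label{sec:roots}

In this section we show how to solve a Higman system while controlling the roots that appear. Throughout, $A$ is a non-trivial torsion-free group.

\begin{defn}
A group $A*F(y_1,\dots,y_n)$ is \emph{free over} $A$, with \emph{basis} $y_1,\dots,y_n$. A group containing $A$ is \emph{locally free over} $A$ if each finite subset lies in a subgroup which is free over $A$.

In any group containing $A$, a subgroup $H=\gen{A,y_1,\dots,y_n}$ is \emph{compressed of rank} $n$ if no subgroup generated by $A$ and fewer than $n$ elements contains $H$.
\end{defn}

Every finite set lies in a compressed subgroup. A group which is locally free over $A$ is torsion-free, and $A$ is malnormal in it.

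A group $G$ which is free over $A$ acts on its Bass--Serre tree $T$, with vertex set $G/A$ and one free orbit of edges for each basis element. Let $o$ be the vertex fixed by $A$. The centralizer of a hyperbolic element is the stabilizer of its axis and is infinite cyclic. For $H=\gen{A,y_1,\dots,y_n}\le G$, let $T_H$ be the subtree spanned by $Ho$, and let $\Gamma$ be the finite graph $T_H/H$. A vertex is called \emph{free} if its stabilizer is trivial.

\begin{lem}\label{lem:compressed}
Let $H=\gen{A,y_1,\dots,y_n}$ be compressed of rank $n$ in $G$. Then $H$ is free over $A$ with basis $y_1,\dots,y_n$, and $H\cap tAt^{-1}$ is cyclic for $t\in G-H$. If $\Gamma$ has $s+1$ non-free vertices, then $s+b_1(\Gamma)=n$.
\end{lem}

\begin{proof}
Every vertex of $T$ with non-trivial stabilizer in $H$ lies in $T_H$. We have $H=A*B_1*\dots*B_s*E$, where $1\ne B_i=H\cap t_iAt_i^{-1}$ and $E$ is free of rank $b_1(\Gamma)$. Grushko's theorem for $H/\ncl A$ gives $\sum\rk B_i+b_1(\Gamma)\le n$. On the other hand $H\le\gen{A,t_1,\dots,t_s,E}$, so $s+b_1(\Gamma)\ge n$. Thus equality holds, each $B_i$ is infinite cyclic, and $H$ is free over $A$ on some basis of size $n$.

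Let $N$ be the kernel of the map $A*F_n\to H$ given by the $y_i$. It acts freely on the tree of $A*F_n$. The quotient graph is connected, with vertex set $H/A$ and $n$ free $H$-orbits of edges. Its boundary map sends $(\ZZ H)^n$ onto $\ker(\ZZ[H/A]\to\ZZ)$, and by the previous paragraph this module is also free of rank $n$. By Kaplansky's theorem, a square matrix over $\ZZ H$ with a one-sided inverse is invertible \cite{Montgomery}. So the boundary map is injective, the graph is a tree, and $N=1$.
\end{proof}

\begin{lem}\label{lem:limit}
A direct limit of groups which are locally free over $A$, along arbitrary homomorphisms that are the identity on $A$, is locally free over $A$.
\end{lem}

\begin{proof}
Let $\gen{A,y_1,\dots,y_n}$ be compressed of rank $n$ in the limit. A relation among the $y_i$ with coefficients in $A$ already holds for lifts $y'_i$ in some term of the system. There $\gen{A,y'_1,\dots,y'_n}$ is compressed of rank $n$, so the relation is trivial by Lemma \ref{lem:compressed}.
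\end{proof}

Let $H$ be a compressed subgroup of a group $L$ which is locally free over $A$. Call $u\in H$ \emph{exceptional} if it is a proper power or is conjugate into $A$ in the group $L$, but has neither property in $H$.

The next theorem is modelled on the results of \cite{BS} and \cite{Louder} for free groups. The idea of slicing a two-complex into bipartite graphs is taken from \cite{Louder} and \cite{LW}.

\begin{thm}\label{thm:roots}
Let $H$ be compressed of rank $n$ in a group $G$ which is free over $A$.
\begin{enumerate}
\item The cyclic subgroups generated by exceptional elements form at most $n$ conjugacy classes in $H$.
\item If $u$ is exceptional and hyperbolic on $T$, then some $H$-conjugate of $u$ belongs to a basis of $H$. If the axis of $u$ contains $o$, then $u$ itself belongs to a basis.
\end{enumerate}
\end{thm}

\begin{proof}
Let $u_1,\dots,u_m$, $m\ge1$, be hyperbolic exceptional elements which generate pairwise non-conjugate subgroups of $H$. The axis of $u_i$ lies in $T_H$, has stabilizer $\gen{u_i}$ in $H$, and projects to a loop in $\Gamma$.

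\begin{clm*}
Some edge of $\Gamma$ is crossed exactly once by these $m$ loops taken together.
\end{clm*}

Applied to subfamilies, the claim shows that the loops are linearly independent in the first homology of $\Gamma$, so $m\le b_1(\Gamma)$. By Lemma \ref{lem:compressed}, elliptic exceptional elements account for at most $s=n-b_1(\Gamma)$ classes. This proves (1).

For (2) take $m=1$. The edge given by the claim is non-separating, so it defines a splitting $H=H_1*\gen z$ with $A\le H_1$, in whose tree $u$ has translation length one. Hence $u$ has a conjugate $u'\in H_1z^{\pm1}H_1$, and we may take $u'=u$ if the axis contains $o$. Then $H=H_1*\gen{u'}$. By Kurosh's theorem $H_1=A*H_2$, and $H_2$ is a free factor of the free group $H/\ncl A$. This proves (2).

We prove the claim in three steps.

\smallskip
\emph{Step 1. Auxiliary graphs.} Consider the following $G$-graphs, all mapping to $T$:
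\begin{itemize}
\item $\cF=G\times_HT_H$, a disjoint union of trees indexed by $G/H$;
\item $\cL$, the disjoint union of the distinct lines of $T$ which are $G$-translates of the axes of the $u_i$;
\item $\cS$, the disjoint union of the distinct lines of $\cF$ which are $G$-translates of the axes of the $u_i$ in $T_H\subseteq\cF$.
\end{itemize}
There are natural maps $\cS\to\cF$ and $\cS\to\cL$. Since $u_i$ has a root outside $H$, each line of $\cL$ is the image of at least two lines of $\cS$. Lines of $\cS$ with the same image in $\cL$ lie in different components of $\cF$.

For a vertex or an edge $c$ of $T$, let $\Lambda_c$ be the bipartite graph whose vertices are the cells of $\cF$ and $\cL$ over $c$, and whose edges are the cells of $\cS$ over $c$. It has no multiple edges, and its vertices from $\cL$ have valence at least two. For an edge $e$ the graph $\Lambda_e$ is finite. If $v$ is an endpoint of $e$, then $\Lambda_e$ embeds naturally in $\Lambda_v$. Every edge of $\Lambda_v$ lies in $\Lambda_e$ for exactly two edges $e$ at $v$.

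Let $\cP$ be the pushout of $\cF\leftarrow\cS\to\cL$. Its cells over $c$ are the components of $\Lambda_c$. For a $G$-graph $X$, let $\epsilon(X)$ be the number of orbits of edges, let $f(X)$ be the number of orbits of free vertices, and put $\kappa(X)=\epsilon(X)-f(X)$. Then $\kappa(\cF)=n$ by Lemma \ref{lem:compressed}, and $\kappa(\cL)=0$.

The graph $\cP/G$ is a quotient of $\Gamma$, so it is connected. The stabilizer of the component of $\cP$ containing the image of $T_H$ contains $H$. It is generated by one stabilizer for each vertex of $\cP/G$ and $b_1(\cP/G)$ further elements. One of these stabilizers is $A$, and the others lie in conjugates of $A$. So $H$ lies in a subgroup generated by $A$ and $\kappa(\cP)$ elements, and therefore
$$\kappa(\cP)\ge n.$$

\emph{Step 2. A count of spanning forests.} The group $A$ acts on $\Lambda_o$, freely on edges, and $\Lambda_o/A$ is finite. We choose a set $Z$ of edges of $\Lambda_o/A$, one component at a time.
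\begin{itemize}
\item In a component with non-free vertices, take a spanning forest in which each tree has exactly one non-free vertex.
\item In any other component take a spanning tree. The preimage of this component is a covering of it. If the covering has non-trivial monodromy, add one edge which closes a cycle with non-trivial monodromy.
\end{itemize}
The number of chosen edges in a component equals its number of free vertices, except that it is one less if the component corresponds to a free vertex of $\cP$. Thus $|Z|=f(\cF)+f(\cL)-f(\cP)$. Since $A$ is torsion-free, the preimage $\widetilde Z$ of $Z$ in $\Lambda_o$ is a forest.

Let $r_e$ be the number of edges in a maximal forest of $\Lambda_e$, and let $r$ be the sum of the $r_e$ over representatives of the $G$-orbits of edges of $T$. Then $\epsilon(\cP)=\epsilon(\cF)+\epsilon(\cL)-r$. Hence $\kappa(\cP)=n-r+|Z|$, and Step 1 gives $r\le|Z|$.

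Now let $e$ run over representatives of the $A$-orbits of edges at $o$. Each $G$-orbit of edges of $T$ occurs twice, and each edge of $\widetilde Z$ lies in $\Lambda_{e}$ for two edges $e$ at $o$. Therefore
$$2|Z|=\sum_e|\widetilde Z\cap\Lambda_e|\le\sum_er_e=2r\le2|Z|.$$
It follows that $\widetilde Z\cap\Lambda_e$ is a maximal forest of $\Lambda_e$ for every edge $e$ at $o$.

\smallskip
\emph{Step 3. The graphs $\Lambda_e$ are forests.} Let $e$ be an edge at $o$. The edges of $\Lambda_e$ are partitioned among the subgraphs $\Lambda_e\cap\Lambda_{e'}$, where $e'\ne e$ is an edge at $o$. If $z\notin\widetilde Z$ is an edge of $\Lambda_e\cap\Lambda_{e'}$, then its endpoints are joined by an arc in $\widetilde Z\cap\Lambda_e$ and by an arc in $\widetilde Z\cap\Lambda_{e'}$. These arcs coincide, because $\widetilde Z$ is a forest. So the cycle space of $\Lambda_e$ is spanned by cycles, each of which lies in one part of the partition. Consequently the restriction of any cycle to a part is a cycle, and every embedded cycle of $\Lambda_e$ lies in a single $\Lambda_{e'}$.

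By equivariance the same holds at every vertex of $T$. Thus the lines of $\cS$ which form an embedded cycle in $\Lambda_e$ stay together in $T$ forever, in both directions. This is impossible, since such a cycle passes through two distinct lines of $\cL$. Hence every $\Lambda_e$ is a forest.

Some $\Lambda_e$ has an edge, and therefore a vertex of valence one. This vertex comes from $\cF$. It is an edge of $\cF$ lying in exactly one line of $\cS$, which proves the claim.
\end{proof}

The second part of the following corollary is a relative form of the Lyndon--Sch\"utzenberger theorem \cite{LSch}.

\begin{cor}\label{cor:powers}
Let $L$ be locally free over $A$.
\begin{enumerate}
\item If $y\in L-A$, $1\ne g\in A$ and $g^{-1}y$ is a proper power, then $y$ is neither a proper power nor conjugate into $A$.
\item If $a^lb^m=c^n$ in $L$ with $l,m,n\ge2$, then $\gen{a,b,c}$ is cyclic or conjugate into $A$.
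\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $L=G$ is free over $A$. In (1) the subgroup $\gen{A,y}$ is compressed of rank one, so $y$ and $g^{-1}y$ cannot both be exceptional.

For (2), consider $z=ta^lt^{-1}$ and $z'=tb^mt^{-1}$ in $G*\gen t$. If $\gen{A,z,z'}$ were compressed of rank two, then $z$, $z'$ and $zz'$ would give three exceptional classes. So $z$ and $z'$ lie in a subgroup $H=\gen{A,w}$. We may assume that they are not both trivial. Then Kurosh's theorem gives $H=(H\cap G)*W$ with $W\ne1$, and $A$ is a free factor of $H\cap G$. Since $H/\ncl A$ is cyclic, $H\cap G=A$ and $W$ is cyclic.

If $t\notin HG$, then $H\cap tGt^{-1}$ is conjugate into $W$. If $t=hg$ with $h\in H$ and $g\in G$, then it equals $tg^{-1}Agt^{-1}$. Thus $\gen{a^l,b^m}$ is cyclic or conjugate in $G$ into $A$. In either case it lies in the stabilizer of a vertex or of an axis in $T$, and these stabilizers contain all roots of their elements.
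\end{proof}

\begin{prop}\label{prop:solve}
Every Higman system over $A$ has a solution in a group $L$, locally free over $A$ and of cardinality $|A|$, with the following properties.
\begin{enumerate}
\item Every element of $L$ which is not conjugate into $A$ has cyclic centralizer.
\item A root chain over $A$ in $L$ lies in $A$, provided that its equations have some solution in $A$.
\end{enumerate}
\end{prop}

\begin{proof}
The system defines maps $A*F(\mathbf y_k)\to A*F(\mathbf y_{k+1})$ and has a solution in their direct limit. By Lemma \ref{lem:limit} and Zorn's lemma, this limit has a quotient $L$ which is locally free over $A$ and has no proper quotient with that property. We show that a failure of (1) or (2) would produce such a quotient.

(1) Suppose that $u$ is not conjugate into $A$ and that its centralizer $C$ is not cyclic. The group $C$ is locally cyclic. If $H\ni u$ is compressed, then $C\cap H=\gen v$, where $v$ is a proper power in $L$ but not in $H$. By Theorem \ref{thm:roots}(2), $H/\ncl v$ is free over $A$. The direct limit of these groups is $L/\ncl C$, which is locally free over $A$ by Lemma \ref{lem:limit}.

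(2) Let $y_k=g_ky_{k+1}^{q_k}$ be a root chain over $A$ which does not lie in $A$, and let $(a_k)$ be a solution of the same equations in $A$. No $y_k$ lies in $A$, so by Corollary \ref{cor:powers}(1) no $y_k$ is a proper power or conjugate into $A$. By Lemma \ref{lem:chain}(1), a compressed subgroup $H\ni y_1$ does not contain the whole chain, so it contains a last term $y_k$. Call $H$ \emph{good} if this term belongs to a basis of $H$.

We claim that every such $H$ lies in a good subgroup. Choose $G\le L$, free over $A$, containing $H$ and $y_{k+2}$. The centralizer of $u=g_k^{-1}y_k=y_{k+1}^{q_k}$ in $G$ is $\gen{y_{k+1}}$. It meets $H$ in $\gen u$, because $q_k$ is prime. So $u$ is exceptional and hyperbolic. If the axis of $y_{k+1}$ contains $o$, then $H$ is good by Theorem \ref{thm:roots}(2).

Otherwise the segments from $o$ to $y_{k+1}o$ and to $y_{k+1}^{-1}o$ begin with the same edge. Since $g_{k+1}$ moves this edge, the axis of $g_{k+1}^{-1}y_{k+1}$ contains $o$, and this is the axis of $y_{k+2}$. Take a basis of $H$ containing a conjugate $h^{-1}uh$, and replace that element by $h^{-1}y_{k+1}h$. Together with $A$ the new tuple generates $H'=\gen{H,y_{k+1}}$, so $H'$ is compressed and the tuple is a basis of it. The element $g_{k+1}^{-1}y_{k+1}$ has exponent sum one in the new basis element, so $y_{k+2}\notin H'$. By the previous case $H'$ is good.

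If $H$ is good, then $H/\ncl{y_ka_k^{-1}}$ is free over $A$, and $y_j=a_j$ holds in it for all $j\le k$. The direct limit of these groups is the proper quotient $L/\ncl{y_ja_j^{-1}:j\ge1}$, which is locally free over $A$ by Lemma \ref{lem:limit}.
\end{proof}

\section{A group of cardinality $\aleph_1$}
\label{sec:aleph1}

There are $\cc$ Higman systems over a countable group. In this section we solve all of them in a single countable extension, and we exclude $\QQ$ by means of the following structure.

\begin{defn}
A \emph{height function} on a group $G$ is a conjugation invariant function $\nu\colon G\to\{0,1,2,\dots\}$ such that $\nu(g^k)=|k|\nu(g)$ for all $g$ and $k$, and $\nu(g)>0$ for $g\ne1$.
\end{defn}

A group with a height function is torsion-free, and $g\ne1$ is a $k$-th power only if $k$ divides $\nu(g)$.

\begin{lem}\label{lem:height}
Suppose that the vertex groups of a graph of groups carry height functions which agree on the edge groups, and let $d\ge1$ be an integer. Then they extend to a height function on the fundamental group, whose value on a hyperbolic element is $d$ times its translation length.
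\end{lem}

\begin{proof}
Transport the functions by conjugation to all vertex stabilizers of the Bass--Serre tree. The value on an elliptic element does not depend on the choice of a fixed vertex, because its fixed set is connected. The required properties are then immediate.
\end{proof}

\begin{prop}\label{prop:universal}
Let $A$ be a non-trivial countable group with a height function $\nu$. Then there is a countable group $B\ge A$, with a height function extending $\nu$, in which every Higman system over $A$ has a solution. Moreover, the centralizer in $B$ of any non-cyclic subgroup of $A$ lies in $A$.
\end{prop}

\begin{proof}
Let $G$ be free over $A$. A height function on $G$ extending $\nu$ is determined by its values on the elements that are neither proper powers nor conjugate into $A$. Say that it has \emph{finite type} if it equals $1$ on all but finitely many conjugacy classes of such elements. There are countably many height functions of finite type on $G$.

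An embedding $G\le G'$ of two groups equipped in this way is \emph{admissible} if it is the identity on $A$, preserves heights, and $G\cap tAt^{-1}$ is cyclic for all $t\in G'-G$. The finite sequences of admissible embeddings
$$A=G_0\to G_1\to\dots\to G_k,\qquad G_i=A*F_{n_i},$$
form a countable tree $\cT$ under extension. Make $\cT$ a tree of groups, by assigning $G_k$ to the displayed sequence and $G_{k-1}$ to the edge joining it to its predecessor. Its fundamental group $B$ is countable, and $\nu$ extends to $B$ by Lemma \ref{lem:height}.

Given a Higman system over $A$, let $L$ be the countable group from Proposition \ref{prop:solve}. Since $A$ is malnormal in $L$, the function $\nu$ extends to the conjugates of $A$ by invariance. For any other $g\in L$ let $\nu(g)$ be the index of $\gen g$ in its cyclic centralizer. This is a height function on $L$. By Theorem \ref{thm:roots}(1) its restriction to any compressed subgroup has finite type, since finitely many exceptional elements are already exceptional in a subgroup of $L$ which is free over $A$.

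Write $L$ as the union of an increasing sequence of compressed subgroups, starting with $A$. By Lemma \ref{lem:compressed} the inclusions are admissible, so they define a ray in $\cT$. Hence $L$ embeds in $B$ over $A$, and the system has a solution in $B$.

Finally, regard $\cT$ as a fundamental domain in the Bass--Serre tree of $B$. It is fixed by $A$. An edge leaving $\cT$ has stabilizer $tG_{k-1}t^{-1}$ with $t\in G_k-G_{k-1}$, which meets $A$ in a cyclic group. So the fixed set of a non-cyclic subgroup of $A$ is exactly $\cT$. The centralizer of this subgroup preserves $\cT$, hence fixes its root and lies in $A$.
\end{proof}

\begin{thm}\label{thm:aleph1}
There is a strongly Higman-complete simple group $K$ of cardinality $\aleph_1$ which has a height function and whose abelian subgroups are countable. It is slender, but it is neither inverse limit slender, n-slender nor cm-slender.
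\end{thm}

\begin{proof}
We build a continuous chain of countable groups $K_\alpha$, $\alpha<\omega_1$, with compatible height functions, starting from $K_0=\ZZ$. To obtain $K_{\alpha+1}$, first apply Proposition \ref{prop:universal} to $K_\alpha$. Then treat in turn the countably many pairs $a,b\in K_\alpha$ with $a\ne1$, as follows. Adjoin a free letter $x$, using Lemma \ref{lem:height} with $d=\nu(a)$, so that $\nu(x)=\nu(bx)=\nu(a)$. Next make $x$ and $bx$ conjugate to $a$ by two HNN extensions, to which the lemma applies again. Now $b$ lies in the normal closure of $a$. These extensions have cyclic edge groups, so they do not enlarge the centralizer of any non-cyclic subgroup.

The union $K$ is simple and has cardinality $\aleph_1$. The coefficients of a Higman system over $K$ lie in some $K_\alpha$, so $K$ is strongly Higman-complete, and Corollary \ref{cor:quotient} applies.

An abelian subgroup of $K$ is either locally cyclic, or it centralizes a non-cyclic subgroup of some $K_\alpha$ and so lies in $K_\alpha$. In both cases it is countable. Hence the image of a homomorphism $\ZZ^\NN\to K$ is countable, torsion-free and does not contain $\QQ$. By S\k{a}siada's theorem $K$ is slender.
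\end{proof}

\section{Forbidden subgroups}
\label{sec:nunke}

We now prove Theorem 1 by a diagonal construction of the kind familiar from infinite abelian group theory. A non-slender group contains many root chains. For each possible embedding of such a group, we confine the images of these chains to a subgroup that is too small to hold them.

Let $S=\{p_1<p_2<\cdots\}$ be an infinite set of odd primes, and let $\mathbf g=(g_k)$ be a sequence of non-trivial elements of a group. A \emph{$(\mathbf g,S)$-chain} with \emph{signs} $\varepsilon_k=\pm1$ is a root chain
$$y_k=g_k^{\varepsilon_k}\,y_{k+1}^{\,p_k},\qquad k=1,2,\dots.$$
An \emph{$S$-fork} is a pair of $(\mathbf g,S)$-chains with the same first term and different sequences of signs, where $\mathbf g$ is constant and equal to $h^8$ for some $h\ne1$.

\begin{lem}\label{lem:many}
Let $G$ be a group with cyclic centralizers which fails to be n-slender or fails to be cm-slender. Then there is a countable set $D\subseteq G-\{1\}$ such that for every $S$ at least one of the following holds.
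\begin{enumerate}
\item For some sequence $\mathbf g$ in $D$, the $(\mathbf g,S)$-chains in $G$ have at least $\cc$ different first terms.
\item $G$ contains an $S$-fork.
\end{enumerate}
\end{lem}

\begin{proof}
There is a homomorphism $\varphi\colon P\to G$ with $\varphi(V_n)\ne1$ for all $n$, where either $P=\HEG$ and $V_n=\HEG^n$, or $P$ is completely metrizable and $(V_n)$ is a decreasing base of neighbourhoods of $1$.

We use the nested products of Higman \cite{Higman} and Dudley \cite{Dudley}. Choose $u_k\in V_{n_k}$ recursively, with $n_k$ sufficiently large in terms of the earlier choices. Then for every sequence of signs the products
$$v_k=u_k^{\varepsilon_k}\bigl(u_{k+1}^{\varepsilon_{k+1}}(\cdots)^{p_{k+1}}\bigr)^{p_k}$$
exist in $P$ and satisfy $v_k=u_k^{\varepsilon_k}v_{k+1}^{p_k}$. In $\HEG$ they are legitimate words. In the metric case each step imposes finitely many smallness conditions, which make the finite truncations Cauchy. Moreover, once $u_k$ is chosen, we can force all possible values of $v_{k+1}$ into any prescribed $V_m$.

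The set $\bigcap_n\varphi(V_n)$ is a subgroup. If it contains some $h\ne1$, put $D=\{h^8\}$ and choose all $u_k$ in $\varphi^{-1}(h^8)$. We obtain a chain in $G$ for every sequence of signs, so (1) or (2) holds.

If the subgroup is trivial, pick $d_n\in V_n-\ker\varphi$ and let $D$ consist of the elements $\varphi(d_n)$. Choose the $u_k$ among the $d_n$ and put $g_k=\varphi(u_k)$. Since $g_k^2\notin\varphi(V_m)$ for large $m$, we can arrange that
$$g_k^2\ne\varphi\bigl((v'_{k+1})^{p_k}v_{k+1}^{-p_k}\bigr)$$
for the products $v_{k+1}$, $v'_{k+1}$ belonging to any two sequences of signs. If two sequences first differ at $k$, this gives $\varphi(v_k)\ne\varphi(v'_k)$. As roots in $G$ are unique, $\varphi(v_1)\ne\varphi(v'_1)$. So (1) holds.
\end{proof}

\begin{lem}\label{lem:collapse}
Let $A$ have cyclic centralizers, and let $\mathbf g$ be a sequence in $A-\{1\}$. For every $S$ there is a group $B$ of cardinality $|A|$, with cyclic centralizers, which contains $A$ as a malnormal subgroup and has the following properties.
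\begin{enumerate}
\item $B$ contains a $(\mathbf g,S)$-chain for every sequence of signs.
\item Suppose that a root chain in $B$ has only finitely many exponents in $S$. If it is a chain over $A$, then it lies in $A$. If its coefficients are $h^{\pm8}$ for some $h\in B$, then it lies together with $h$ in a conjugate of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B_0=A*\gen x$, and declare $g_1^{-1}x$ and $g_1x$ to be \emph{pending}, of level $1$. Given $B_m$, choose a pending element $u$ of least level $k$ and put
$$B_{m+1}=B_m*_{u=r^{p_k}}\gen r.$$
Replace $u$ in the list of pending elements by $g_{k+1}^{-1}r$ and $g_{k+1}r$, of level $k+1$. The union $B$ of the $B_m$ satisfies (1), with first term $x$ for every sequence of signs.

We show by induction that $B_m$ has cyclic centralizers, that $A$ is malnormal in it, and that the following holds.
\begin{itemize}
\item[$(**)$] No pending element is a proper power. No non-trivial power of a pending element is conjugate into $A$, into the group generated by another pending element, or into one of the groups $\gen r$ adjoined so far.
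\end{itemize}
This is clear for $B_0$. Consider the tree of the amalgam $B_{m+1}$. Since $\gen u$ is malnormal in $B_m$, a non-trivial elliptic element fixes either a single vertex or the star of a vertex of type $\gen r$. Its centralizer fixes the centre of that set, so it is infinite cyclic. No non-trivial element fixes a segment of length $3$, so centralizers of hyperbolic elements are infinite cyclic as well.

The non-trivial elements of $A$ and the non-trivial powers of the other old pending elements fix only the vertex $B_m$. So they acquire no new roots and no new conjugates in $B_m$, and are not conjugate into $\gen r$. The two new pending elements have translation length $2$, so they are not proper powers. Neither is conjugate to the inverse of the other, as the map $B_{m+1}\to\ZZ/p_k$ killing $B_m$ shows. If they were conjugate to each other, then by the conjugacy theorem for amalgams \cite[IV.2.8]{LS} they would be conjugate by a power of $u$. This would make $g_{k+1}$ conjugate to its inverse. The induction is complete.

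The centralizer of an element grows only when it becomes a conjugate of a newly adjoined $\gen r$. By $(**)$ this happens at most once, so $B$ has cyclic centralizers.

To prove (2), we may drop finitely many terms and assume that no exponent lies in $S$. Let $q\notin S$ be a prime, for instance $q=2$. In each of the above trees, and in the tree of $B_0$, an edge group contains all $q$-th roots of its elements that lie in an adjacent vertex group. Hence $\Fix(y^q)=\Fix(y)$ for all $y$. In particular, $y^q\in B_m$ implies $y\in B_m$, so the chain and its coefficients lie in some $B_m$.

If the chain is over $A$, then Lemma \ref{lem:chain}(1) places it successively in $B_{m-1},\dots,B_0$ and $A$. If the coefficients are $h^{\pm8}$, then by Lemma \ref{lem:chain}(2) the chain and $h$ lie in a vertex group. This group is not cyclic, so after a conjugation they lie in $B_{m-1}$. Repeating the argument brings them into $A$.
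\end{proof}

\begin{thm}\label{thm:nunke}
Let $\cG$ be a family of at most $\cc$ groups, each of which fails to be n-slender or fails to be cm-slender. Then there is a non-trivial strongly Higman-complete group $K$, with cyclic centralizers and of cardinality at most $\cc$, in which no member of $\cG$ embeds. This group is neither inverse limit slender, n-slender nor cm-slender.
\end{thm}

\begin{proof}
A group without cyclic centralizers cannot embed in $K$, so we discard such members of $\cG$. For every remaining $G$ let $D_G$ be given by Lemma \ref{lem:many}. Fix infinite sets of odd primes $S_\alpha$, $\alpha<\cc$, with pairwise finite intersections.

We build a continuous chain of groups $K_\alpha$, $\alpha<\cc$, with $K_0=\ZZ$ and $|K_\alpha|\le|\alpha|+\aleph_0$, whose underlying sets lie in a fixed set $X$ of cardinality $\cc$. A \emph{task} is either a Higman system with coefficients in $X$, or a pair $(G,j)$ with $G\in\cG$ and $j\colon D_G\to X$. There are $\cc$ tasks. Assign one to each $\alpha<\cc$, so that every task occurs $\cc$ times. At stage $\alpha$ proceed as follows.
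\begin{itemize}
\item[(a)] If the task is a Higman system over $K_\alpha$, let $K_{\alpha+1}$ be given by Proposition \ref{prop:solve}.
\item[(b)] Suppose that the task is $(G,j)$ with $j(D_G)\subseteq K_\alpha-\{1\}$, and that alternative (1) of Lemma \ref{lem:many} holds for $G$ and $S_\alpha$, with a sequence $\mathbf g$. Then let $K_{\alpha+1}$ be given by Lemma \ref{lem:collapse} for $j(\mathbf g)$ and $S_\alpha$.
\item[(c)] Otherwise let $K_{\alpha+1}=K_\alpha$.
\end{itemize}
Let $K$ be the union. Each $K_\alpha$ is malnormal in all later groups, and by induction all these groups have cyclic centralizers. Since $\cc$ has uncountable cofinality, every countable subset of $K$ lies in some $K_\alpha$. Thus $K$ is strongly Higman-complete, and Corollary \ref{cor:quotient} gives the last statement.

Suppose that $j\colon G\to K$ is an embedding with $G\in\cG$. Choose a stage $\alpha$ with task $(G,j|_{D_G})$ such that $j(D_G)\subseteq K_\alpha$.

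Assume first that (b) was applied at stage $\alpha$. We claim that every $(j(\mathbf g),S_\alpha)$-chain in $K$ lies in $K_{\alpha+1}$. If not, then by malnormality such a chain lies in $K_{\beta+1}-K_\beta$ for some $\beta>\alpha$. It is a chain over $K_\beta$, and its equations have a solution in $K_{\alpha+1}$ by Lemma \ref{lem:collapse}(1). So Proposition \ref{prop:solve}(2) excludes (a) at stage $\beta$. Since $S_\alpha\cap S_\beta$ is finite, Lemma \ref{lem:collapse}(2) excludes (b). This proves the claim. But the $(\mathbf g,S_\alpha)$-chains in $G$ have at least $\cc$ first terms, while $|K_{\alpha+1}|<\cc$. This contradicts the injectivity of $j$.

Hence (c) was applied at stage $\alpha$. By Lemma \ref{lem:many}, $G$ contains an $S_\alpha$-fork, and therefore so does $K$. Note that a malnormal subgroup which contains the element $h$ and one term of a fork contains the whole fork. As $K_0$ contains no fork, there is $\beta\ne\alpha$ such that $K_{\beta+1}$ contains an $S_\alpha$-fork and $K_\beta$ does not.

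If (b) was applied at stage $\beta$, then by Lemma \ref{lem:collapse}(2) this fork is conjugate into $K_\beta$, a contradiction. So $K_{\beta+1}$ is locally free over $K_\beta$. Let $(y_k)$ and $(y'_k)$ be the two chains, and let their signs first differ at $k$. Roots are unique, so $y_k=y'_k$. After exchanging the chains if necessary, we get
$$h^{16}\,y_{k+1}^{\,p_k}=(y'_{k+1})^{p_k}.$$
By Corollary \ref{cor:powers}(2), $h$ and $y_{k+1}$ lie in a conjugate of $K_\beta$ or in the centralizer of $h$. These subgroups are malnormal, so one of them contains the fork. The first case contradicts the choice of $\beta$. The second is impossible because the centralizer is cyclic.
\end{proof}

A group which is not inverse limit slender is not n-slender. So Theorem \ref{thm:nunke} applies to any proposed list of at most $\cc$ forbidden subgroups, for any of the three classes, and produces a group outside the class which the list does not detect.

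\begin{cor}\label{cor:polish}
There is a group with cyclic centralizers which is neither inverse limit slender, n-slender nor cm-slender, and which contains no copy of $\HEG$ and no subgroup admitting a non-discrete completely metrizable group topology.
\end{cor}

\begin{proof}
Every non-discrete completely metrizable group contains a non-discrete Polish group. There are only $\cc$ of these up to isomorphism, and none of them is cm-slender. Apply Theorem \ref{thm:nunke} to these groups and $\HEG$.
\end{proof}

\end{document}
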